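# Submodular Maximization with Sublinear Sensitivity

Claude

*Autonomous unpublished manuscript*

## Abstract

In this paper, we determine the best approximation ratio compatible with sublinear sensitivity for maximizing a monotone submodular function under a cardinality constraint $k$. Sensitivity is the expected number of output elements that change when one of the $n$ input elements is deleted. It never exceeds $2k$, and it is $\Omega(k)$ for the usual greedy algorithms. For every $\varepsilon>0$, we give a computationally unbounded $(1-1/e-\varepsilon)$-approximation algorithm with sensitivity $O(k^{1-c}\log n)$, where $c=c(\varepsilon)>0$. Conversely, we prove that every $(1-1/e+\varepsilon)$-approximation algorithm has sensitivity $\Omega(k)$, whatever its running time, even when $n=O(k)$ and the deleted element is random. We also give a polynomial time $(1/2-\varepsilon)$-approximation algorithm whose sensitivity is $k^{o(1)}$, up to a factor polynomial in the double logarithm of the range of the singleton values.

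## 1 Introduction

In many selection tasks, an item becomes less useful as more items are selected. Sensor placement, recommendation and summarization are standard examples, and submodular functions are the standard model for them. The selected set is eventually installed or shown to a user, which makes changing it costly. One would therefore like an algorithm whose output barely changes when a single candidate becomes unavailable.

Formally, a function $f\colon 2^{\mathcal N}\to\mathbb R_{\ge0}$ is **submodular** if $f(A)+f(B)\ge f(A\cup B)+f(A\cap B)$ for all $A,B\subseteq\mathcal N$, and it is **monotone** if adding elements never decreases its value. Given such a function on $n$ elements, with $f(\varnothing)=0$, we want to approximate
$$
\mathrm{OPT}=\max\{f(S): S\subseteq\mathcal N,\ |S|\le k\}.
$$
The greedy algorithm achieves the ratio $1-1/e$ [17], and no algorithm making polynomially many value queries does better [16].

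McMeel and Yoshida [15] initiated the study of the *sensitivity* of algorithms for this problem. This is the earth mover's distance between the outputs before and after the deletion of a worst-case element. They showed that the trivial bound $O(k)$ is tight for the greedy algorithm, for its randomized version, and for wide families of sequential and distributed algorithms. Their positive result needs both $k=\Omega(n)$ and small curvature. Their lower bounds concern particular algorithms, and so they leave open which approximation ratios can be obtained with sensitivity $o(k)$. We are not aware of a published algorithm that achieves any constant ratio with such sensitivity for all monotone submodular functions.

In this paper, we show that the threshold is $1-1/e$. For every fixed $\varepsilon>0$ we prove the following.

* The ratio $1-1/e-\varepsilon$ can be obtained with sensitivity $O(k^{1-c}\log n)$, where $c=c(\varepsilon)>0$ (Theorem 8).
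* The ratio $1-1/e+\varepsilon$ forces sensitivity $\Omega(k)$, even on average over the deleted element and with $n=O(k)$ (Theorem 12).
* The ratio $1/2-\varepsilon$ can be obtained in polynomial time with sensitivity $k^{O(1/\log\log k)}(\log\log 4W)^2$ when the non-zero singleton values lie in $[1,W]$ (Theorem 17). This bound does not depend on $n$.

Our first algorithm caps all marginal values, so that no element can affect the objective much. It then makes a constant number of large greedy steps, each of which solves a concave program regularized by entropy. A small final set repairs the effect of the cap, and an analysis that follows the capped and the true objectives together shows that the ratio $1-1/e$ survives. The lower bound plants all the words of an error-correcting code in one submodular function. Beating $1-1/e$ requires correlating with some codeword, and this cannot be done stably on a random ground set. The efficient algorithm raises sampling rates in large multiplicative steps, in such a way that perturbations grow only slightly faster than the rates themselves.

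Two qualifications should be kept in mind. First, the threshold is information-theoretic: our first algorithm is not efficient, and we do not determine the best ratio for polynomial time algorithms. Second, its sensitivity bound is sublinear when $\log n=o(k^c)$, which includes every $n$ that is polynomial or quasi-polynomial in $k$.

**Paper Structure.** Section 2 contains the definitions and two simple tools. Section 3 presents the algorithm with the optimal ratio, and Section 4 proves the matching lower bound. Section 5 presents the polynomial time algorithm.

### 1.1 Related Work

Varma and Yoshida [19] developed algorithms of low average sensitivity for graph problems, and Yoshida and Zhou [22] studied worst-case sensitivity for matching. Strongly convex regularization is a known route to stability; see, for example, Liu et al. [13]. Fleming and Yoshida [9] proved polynomial sensitivity lower bounds for approximation algorithms using probabilistically checkable proofs. Fleming, Hopkins and Yoshida [8] extended this line of work to label cover with low soundness, and Yoshida and Zhang [21] obtained stronger bounds from locally testable codes. Our lower bound shares their use of codes. It needs no local testability, because the code is built directly into the objective.

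The closest algorithmic work concerns *consistent* submodular maximization, in which a solution is maintained with few changes per update. Under insertions, Dütting et al. [5] showed that the information-theoretic threshold is $2/3$. Fu, Zhang and Tao [10] showed that exceeding $2-\sqrt2$ requires exponentially many queries or linear recourse. Under both insertions and deletions, the ratio $1/2-\varepsilon$ is achievable with constant recourse [6]. These algorithms may depend on the history of the updates, and therefore they do not bound sensitivity. Since $1-1/e<2/3$, our lower bound separates sensitivity from consistency under insertions. The room that our first algorithm reserves for a few extra elements is related to the addition robustness of [5].

Our proofs also use several known techniques. The steps in Section 3 optimize a regularized version of the concave closure studied in [4]. The function in Section 4 uses smoothing in the style of Vondrák [20], and the idea of planting many nearly disjoint sets in one submodular function appears in [2]. Section 5 combines the threshold argument of Badanidiyuru et al. [1] with the adaptive marking probabilities of Ghaffari's independent set algorithm [11], in the large-step form of Bar-Yehuda et al. [3].

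## 2 Preliminaries and Notation

We write $S+v$ and $S-v$ for $S\cup\{v\}$ and $S\setminus\{v\}$, and we let $f(B\mid S)=f(S\cup B)-f(S)$. In particular, $f(v\mid S)=0$ when $v\in S$. Throughout, $O$ denotes an optimal solution. An algorithm $\mathcal A$ outputs a random set $\mathcal A(\mathcal N)\subseteq\mathcal N$ of size at most $k$. It is an $\alpha$-approximation algorithm if $\mathbb E f(\mathcal A(\mathcal N))\ge\alpha\cdot\mathrm{OPT}$ on every instance. Deleting $u$ means restricting $f$ to $\mathcal N-u$ and keeping $k$ unchanged.

**Definition 1.** The earth mover's distance $d_{\mathrm{EM}}(S,S')$ between two random sets is the minimum of $\mathbb E|S\triangle S'|$ over all their couplings. The *sensitivity* of $\mathcal A$ on an instance is
$$
\max_{u\in\mathcal N}d_{\mathrm{EM}}\big(\mathcal A(\mathcal N),\mathcal A(\mathcal N-u)\big).
$$
The *average sensitivity* is obtained by replacing the maximum with an average.

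Constants hidden in asymptotic notation may depend on $\varepsilon$. We assume that $n\ge2$ and that $k$ is sufficiently large as a function of $\varepsilon$. In the remaining cases, the greedy algorithm has constant sensitivity. Parameters introduced in Sections 3–5 are local to their section.

For $\theta>0$, define the *capped function*
$$
f_\theta(S)=\min_{D\subseteq S}\big\{f(S\setminus D)+\theta|D|\big\}.
$$
It is classical that $f_\theta$ is submodular and that its marginal values lie in $[0,\theta]$ [7, 14]. It can be evaluated in polynomial time by submodular minimization [18]. The definition shows that $0\le f_\theta\le f$, that $f_\theta$ is non-decreasing in $\theta$, and that $f_\theta/\theta$ is non-increasing in $\theta$. It also shows that capping commutes with deleting an element.

**Lemma 2.** *If $D$ attains the minimum defining $f_\theta(X\cup B)$, then $|D|\le f_\theta(X\cup B)/\theta$ and*
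$$
f(X\cup B)\le f(X\cup D)+f_\theta(B\mid X)-\theta|D\setminus X|.
$$
*In particular, $f_\theta(v\mid X)<\theta$ implies $f(v\mid X)\le f_\theta(v\mid X)$.*

*Proof.* The bound on $|D|$ is immediate. Let $Y=X\cup B$. Submodularity, applied to $X\cup D$ and $Y\setminus D$, gives
$$
f(Y)\le f(X\cup D)+f(Y\setminus D)-f(X\setminus D).
$$
The inequality of the lemma follows because $f(Y\setminus D)=f_\theta(Y)-\theta|D|$ and $f(X\setminus D)\ge f_\theta(X)-\theta|D\cap X|$.

The last claim is trivial for $v\in X$, so let $B=\{v\}$ with $v\notin X$. If $v\in D$, the inequality says that $f_\theta(v\mid X)\ge\theta$. Otherwise, it says that $f(v\mid X)\le f_\theta(v\mid X)$. ∎

Both of our algorithms need an estimate of $n$ that rarely changes after a deletion.

**Observation 3.** *Let $\hat n=2^{\lceil\log_2n+\zeta\rceil}$, where $\zeta$ is uniform in $[0,1]$. Then $n\le\hat n<4n$. With a common $\zeta$, the values of $\hat n$ for $\mathcal N$ and $\mathcal N-u$ differ with probability at most $\log_2\frac n{n-1}\le\frac2n$.*

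Two outputs differ in at most $n$ elements, so this event adds at most $2$ to the sensitivity. Hence, whenever we compare executions on $\mathcal N$ and $\mathcal N-u$, we assume that they share $\hat n$.

## 3 Algorithm with the Optimal Approximation Ratio

In this section we prove our upper bound using Algorithm 1. Let $b=\max\{3,\lceil2/\varepsilon\rceil\}$, and set
$$
\kappa=\frac1b,\qquad T=b-2,\qquad m=\Big\lceil\frac{k}{b-1}\Big\rceil,\qquad c=2^{-T-1},\qquad r=k^{1-c},\qquad\rho=\lceil12Tr\rceil .
$$
For large $k$ we have $Tm+\rho\le k$.

The algorithm first looks for a cap $\theta$ under which the optimum is roughly $r\theta$. Define
$$
a(\theta)=\max_{|S|\le k}f_\theta(S)/\theta .
$$
Given $\xi\in[2r,3r]$, we say that $\theta\in\{2^j:j\in\mathbb Z\}$ is *selected* if
$$
a(\theta)\ge\xi>a(2\theta)\qquad\text{and}\qquad a(k\theta)<\xi-r. \tag{1}
$$
Since $a$ is non-increasing, at most one value is selected.

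For a distribution $\mu$ over subsets of $\mathcal N$ of size at most $k$, let $q^\mu$ be the following probability vector on $\mathcal N+\bot$. It gives each $v\in\mathcal N$ the mass $\Pr_{S\sim\mu}[v\in S]/k$, and it gives the remaining mass to the dummy symbol $\bot$. We denote the entropy of a probability vector, in natural logarithms, by $H$.

> **Algorithm 1: Regularized Greedy**
>
> 1. Draw $\xi$ uniformly from $[2r,3r]$. If no $\theta$ is selected, return a set of size at most $\rho$ maximizing $f$.
> 2. For the selected $\theta$, let $g=f_\theta$, $\lambda=\kappa\theta r/\ln(\hat n+1)$ and $X_0=\varnothing$.
> 3. For $i=0,\dots,T-1$:
>    * Let $\mu_i$ maximize $J_{X_i}(\mu)=\mathbb E_{S\sim\mu}\,g(S\mid X_i)+\lambda H(q^\mu)$.
>    * Draw $m$ independent samples from $q^{\mu_i}$. Obtain $X_{i+1}$ by adding to $X_i$ the samples other than $\bot$.
> 4. Return $X_T\cup R$, where $R$ maximizes $f(X_T\cup R)$ subject to $|R|\le\rho$.

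The output is feasible because $Tm+\rho\le k$. We start the analysis with the choice of the cap.

**Lemma 4.** *The selection rule has the following properties.*

1. *If $\theta$ is selected, then $\theta r\le\mathrm{OPT}$ and $a(\theta)<6r$.*
2. *If no value is selected, then some set of size at most $\rho$ has value at least $(1-\kappa)\mathrm{OPT}$.*
3. *With a common $\xi$, the outcomes for $\mathcal N$ and $\mathcal N-u$ differ with probability $O(r^{-1}\log k)$.*

*Proof.* The first part holds because $\theta r\le\theta a(\theta)\le\mathrm{OPT}$ and $a(\theta)\le2a(2\theta)<6r$.

For the second part, suppose that every set of size at most $\rho$ has value below $(1-\kappa)\mathrm{OPT}$. Then $f(O\setminus D)>\kappa\,\mathrm{OPT}$ whenever $|D|\le\rho$. Hence, every $\theta\le\kappa\,\mathrm{OPT}/\rho$ satisfies $f_\theta(O)\ge\theta\rho$, and thus $a(\theta)\ge\rho\ge\xi$. On the other hand, $a(\theta)\le\mathrm{OPT}/\theta$ for all $\theta$. Therefore, some power of two $\theta$ satisfies the first condition in (1), and it obeys $2\theta>\kappa\,\mathrm{OPT}/\rho$. For this value,
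$$
a(k\theta)\le\frac{\mathrm{OPT}}{k\theta}<\frac{2\rho}{\kappa k}\le2b<r\le\xi-r,
$$
so it is selected.

For the third part, call a power of two $\theta$ a *candidate* if $a(\theta)\ge2r>a(k\theta)$. Only candidates can be selected. The ratio of two candidates is less than $k$, so each of the two instances has at most $\log_2k+1$ of them. Deleting $u$ changes every value of $a$ by at most $1$. Thus, for a fixed $\theta$, each of the three comparisons in (1) changes with probability at most $1/r$. A union bound completes the proof. ∎

Next we bound the approximation ratio. The following lemma describes the progress made by one batch of samples.

**Lemma 5.** *Let $h$ be monotone and submodular, let $Z$ be a fixed set, and let $U$ be the set of elements obtained in $m$ independent draws from $q^\mu$. Then $\mathbb E\,h(U\mid Z)\ge\kappa\cdot\mathbb E_{S\sim\mu}h(S\mid Z)$.*

*Proof.* Let $U_j$ contain the elements of the first $j$ draws, and let $S\sim\mu$ be independent of the draws. The expected gain of draw $j+1$ is
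$$
\frac1k\,\mathbb E\sum_{v\in S}h(v\mid Z\cup U_j)\ \ge\ \frac1k\,\mathbb E\,h(S\mid Z\cup U_j)\ \ge\ \frac1k\big(\mathbb E\,h(S\mid Z)-\mathbb E\,h(U\mid Z)\big).
$$
Summing over the draws and rearranging proves the claim with the factor $m/(k+m)$, which is at least $\kappa$. ∎

Intuitively, the capped and the true objectives help each other. While the true value is low, there is a set that greatly improves the capped value. That set also improves the true value, unless the true value is already far ahead of the capped one.

**Lemma 6.** *The expected value of the output of Algorithm 1 is at least $(1-1/e-2\kappa)\mathrm{OPT}$.*

*Proof.* Fix $\xi$ and $\hat n$. By Lemma 4, we may assume that some $\theta$ is selected. For $i<T$, let $D_i$ attain the minimum defining $g(X_i\cup O)$, with ties broken by a fixed rule, and let $D_T=\varnothing$. Define
$$
Y_i=X_i\cup D_0\cup\dots\cup D_i .
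$$
Both $X_i$ and $O$ have size at most $k$, so Lemmata 2 and 4 give $|D_i|\le2a(\theta)<12r$. The union of the sets $D_i$ is therefore a possible choice for $R$, and it suffices to bound $\mathbb Ef(Y_T)$.

Let $V=(1-\kappa)\mathrm{OPT}$. Condition on $X_0,\dots,X_i$ for some $i<T$; this fixes $Y_i$. The entropy term of $J_{X_i}$ lies between $0$ and $\kappa\theta r\le\kappa\,\mathrm{OPT}$. Comparing $\mu_i$ with the point mass on $O$ and then using Lemma 2, we get
$$
\mathbb E_{S\sim\mu_i}\,g(S\mid X_i)\ \ge\ g(O\mid X_i)-\kappa\,\mathrm{OPT}\ \ge\ V-f(Y_i). \tag{2}
$$
Since $f(S\cup Y_i)\ge g(S\cup X_i)$, this also yields
$$
\mathbb E_{S\sim\mu_i}\,f(S\mid Y_i)\ \ge\ V+g(X_i)-2f(Y_i). \tag{3}
$$

Let $\alpha_i=V-\mathbb E\,g(X_i)$ and $\beta_i=V-\mathbb E f(Y_i)$. We apply Lemma 5 once with $(h,Z)=(g,X_i)$ and once with $(h,Z)=(f,Y_i)$. By (2) and (3),
$$
\alpha_{i+1}\le\alpha_i-\kappa\beta_i,\qquad\beta_{i+1}\le\kappa\alpha_i+(1-2\kappa)\beta_i. \tag{4}
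$$
For $0\le j\le T$, define
$$
\Psi_j=j\kappa\,\alpha_{T-j}+\big(1-(j+1)\kappa\big)\beta_{T-j}.
$$
Both coefficients are non-negative. For $j<T$, substituting (4) therefore gives
$$
\Psi_j\le(1-\kappa)(j+1)\kappa\,\alpha_{T-j-1}+(1-\kappa)\big(1-(j+2)\kappa\big)\beta_{T-j-1}=(1-\kappa)\Psi_{j+1}.
$$
Moreover, $\Psi_0=(1-\kappa)\beta_T$, and $\Psi_T\le(1-\kappa)V$ because $\alpha_0,\beta_0\le V$. Hence $\beta_T\le(1-\kappa)^TV$, which means that
$$
\mathbb Ef(Y_T)\ge\big(1-\kappa-(1-\kappa)^{b-1}\big)\mathrm{OPT}.
$$
The lemma follows since $(1-\kappa)^{b-1}\le e^{\kappa-1}\le1/e+\kappa$. ∎

It remains to bound the sensitivity. We first consider a single step.

**Lemma 7.** *Fix $\theta$ and $\lambda$. Let $\mu$ maximize $J_X$ on $\mathcal N$, and let $\mu'$ maximize $J_{X'}$ on $\mathcal N-u$. If $d=|X\triangle X'|$, then*
$$
\|q^\mu-q^{\mu'}\|_1^2\le\frac{2\theta(2d+1)}{\lambda}+\frac{2\ln(ek)}k .
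$$

*Proof.* By Pinsker's inequality, entropy is $1$-strongly concave in the $\ell_1$ norm. The distribution $\mu'$ is feasible for $\mathcal N$, and $\mu$ is optimal there. Thus,
$$
J_X(\mu)-J_X(\mu')\ge\frac\lambda2\|q^\mu-q^{\mu'}\|_1^2. \tag{5}
$$
Adding an element $v$ to $X$ changes $g(S\mid X)$ by $g(v\mid S\cup X)-g(v\mid X)\in[-\theta,0]$. Hence, $J_X$ and $J_{X'}$ differ by at most $\theta d$ everywhere.

Let $\mu^-$ be the distribution of $S-u$ for $S\sim\mu$. Passing from $\mu$ to $\mu^-$ decreases the first term of $J_X$ by at most $\theta$. It also merges the mass $x\le1/k$ of $u$ into the mass $y$ of $\bot$. This decreases the entropy by
$$
x\ln\frac{x+y}x+y\ln\frac{x+y}y\le x\ln\frac ex\le\frac{\ln(ek)}k .
$$
Since $J_{X'}(\mu^-)\le J_{X'}(\mu')$, the left side of (5) is at most $\theta(2d+1)+\lambda\ln(ek)/k$. ∎

We can now prove the main result of this section.

**Theorem 8.** *For every $\varepsilon>0$ there are $c>0$ and a $(1-1/e-\varepsilon)$-approximation algorithm for monotone submodular maximization under a cardinality constraint whose sensitivity is $O(k^{1-c}\log n)$.*

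*Proof.* The ratio follows from Lemma 6. To bound the sensitivity, run Algorithm 1 on $\mathcal N$ and $\mathcal N-u$ with a common $\xi$. By Lemma 4, different selection outcomes contribute $O(kr^{-1}\log k)=O(k^{1-c})$ to the expected distance. If neither execution selects a value, the outputs differ in at most $2\rho$ elements.

Suppose now that both executions select the same $\theta$. Let $d_i=|X_i\triangle X_i'|$, where primes refer to $\mathcal N-u$, and let $B=5bk^c\ln(\hat n+1)$. For large $k$, Lemma 7 gives
$$
\|q^{\mu_i}-q^{\mu_i'}\|_1^2\le B(d_i+1)/k .
$$
Couple each pair of draws so that they differ with probability $\frac12\|q^{\mu_i}-q^{\mu_i'}\|_1$. A differing pair increases the distance by at most $2$. By Jensen's inequality, the numbers $z_i=(\mathbb E d_i+1)/k$ satisfy
$$
z_{i+1}\le z_i+\sqrt{Bz_i}\le2\sqrt{Bz_i},
$$
where we used $m\le k$ and $z_i\le3\le B$. Equivalently, $z_{i+1}/(4B)\le\sqrt{z_i/(4B)}$. Since $z_0=1/k$, we obtain $z_T\le4Bk^{-2^{-T}}=4Bk^{-2c}$. Thus, $\mathbb Ed_T=O(k^{1-c}\log n)$. The sets added in the last line contribute at most $2\rho=O(k^{1-c})$. ∎

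## 4 Lower Bound for Ratios above $1-1/e$

In this section we show that the ratio in Theorem 8 cannot be improved. We construct one function on a universe $\mathcal U$ of $O(k)$ elements, and then restrict it to a random subset of $\mathcal U$.

Fix $\varepsilon\in(0,1/e]$, and let
$$
\delta=\varepsilon/5,\qquad p=\delta/2,\qquad L=\lceil\ln(1/\delta)\rceil,\qquad\ell=\lceil2(L+2)/\delta\rceil .
$$
Let $\gamma>0$ be a sufficiently small constant depending only on $\delta$; in particular, $\gamma<\delta$ and $\gamma\ell^2\le1$. Finally, choose an integer $\Lambda$ with $p\Lambda\ge4$ and $\Lambda^\gamma\ge64/p^2$, and let $|\mathcal U|=\Lambda k$.

**Lemma 9.** *For large $k$, there is a family $\mathcal C$ of $k$-subsets of $\mathcal U$ such that distinct members share at most $\gamma k$ elements, and every subset of $\mathcal U$ of size at least $p\Lambda k/2$ contains a member.*

*Proof.* Draw $M=\lceil\Lambda k(4/p)^k\rceil$ uniformly random $k$-subsets independently. A fixed set of size at least $p\Lambda k/2$ contains any one of them with probability at least $(p/2-1/\Lambda)^k\ge(p/4)^k$. Hence, it contains none with probability at most $e^{-\Lambda k}$, and the second property fails with probability at most $(2/e)^{\Lambda k}$.

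Two draws share at least $\gamma k$ elements with probability at most $2^k\Lambda^{-\gamma k}\le(p^2/32)^k$. Therefore, the first property fails with probability at most $M^2(p^2/32)^k\le4\Lambda^2k^22^{-k}$. Both bounds tend to zero. ∎

We refer to the members of $\mathcal C$ as *codewords*. For $x\in[0,1]^{\mathcal U}$ and distinct codewords $C,C'$, write
$$
s=\frac1k\sum_{v\in\mathcal U}x_v,\qquad y_C=\frac1k\sum_{v\in C}x_v,\qquad z_{CC'}=\frac1k\sum_{v\in C\cap C'}x_v\le\gamma .
$$

**Observation 10.** *If $s\le L+2$, then fewer than $\ell$ codewords satisfy $y_C\ge\delta$.*

*Proof.* Given $\ell$ such codewords, inclusion–exclusion would yield $s\ge\ell\delta-\ell^2\gamma/2>L+2$. ∎

The next lemma builds the objective. We start from $1-e^{-s}$ and add a bonus for each codeword. A single bonus is mild enough to preserve submodularity. Several bonuses can accumulate on a pair of elements that lies in several codewords, and we cancel this effect with a correction of tiny value.

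**Lemma 11.** *There is a monotone submodular function $f\colon2^{\mathcal U}\to[0,1]$ with $f(\varnothing)=0$ such that*

1. *$f(C)\ge1-4\delta$ for every codeword $C$;*
2. *$f(S)\le1-1/e$ whenever $|S|\le k$ and $|S\cap C|\le2\delta k$ for all codewords $C$.*

*Proof.* Choose a smooth function $\omega$ on $[0,1]$ that vanishes on $[0,2\delta]$, satisfies $0\le\omega'\le1-\delta$, and has $\omega'=1-\delta$ on $[3\delta,1]$. Then $y-4\delta\le\omega(y)\le1-\delta$. Define
$$
\psi(y)=\int_0^y\frac{\omega(t)}{1-\omega(t)}\,dt .
$$
This function vanishes on $[0,2\delta]$, and $1+\psi'=1/(1-\omega)\in[1,1/\delta]$. Consequently,
$$
\psi''\le(1-\delta)(1+\psi')^2\le\delta^{-2},\qquad 1+\psi(1)\ge\int_0^1\frac{dt}{1+4\delta-t}\ge\ln\frac1{4\delta}. \tag{6}
$$
Choose also a smooth $\chi\colon[0,1]\to[0,1]$ that equals $0$ on $[0,\delta]$ and $1$ on $[2\delta,1]$. On the domain $s\le L+2$, let
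$$
Q=\sum_{\{C,C'\}}\chi(y_C)\chi(y_{C'})\,z_{CC'}^2,\qquad\varphi=s+\sum_C\psi(y_C)-\delta^{-2}Q,\qquad F=1-e^{-\varphi},
$$
where the first sum ranges over unordered pairs of distinct codewords.

We claim that $F$ has non-negative first derivatives and non-positive second derivatives. Write $\partial_v=k\,\partial/\partial x_v$. Since
$$
\partial_vF=e^{-\varphi}\partial_v\varphi\qquad\text{and}\qquad\partial_v\partial_wF=e^{-\varphi}\big(\partial_v\partial_w\varphi-\partial_v\varphi\,\partial_w\varphi\big),
$$
we must show that $\partial_v\varphi\ge0$ and $\partial_v\partial_w\varphi\le\partial_v\varphi\,\partial_w\varphi$.

Fix a point of the domain. Below, the constants in $O(\gamma)$ depend only on $\delta$. A term of $Q$ involving a codeword with $y_C<\delta$ vanishes together with its derivatives. By Observation 10, fewer than $\ell^2$ other terms remain. Since $z_{CC'}\le\gamma$, we have $Q=O(\gamma)$ and $\partial_vQ=O(\gamma)$. Therefore,
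$$
\partial_v\varphi\ge1+\sum_{C\ni v}\psi'(y_C)-O(\gamma)>0. \tag{7}
$$

Let $\mathcal J$ consist of the codewords that contain both $v$ and $w$ and have $y_C>2\delta$, and let $j=|\mathcal J|$. In $\partial_v\partial_wQ$, every summand keeps a factor $z_{CC'}$ unless both derivatives act on $z_{CC'}^2$. The summands of the latter kind are non-negative, and each pair from $\mathcal J$ contributes $2$. Hence,
$$
\partial_v\partial_w\varphi\le\sum_{C\in\mathcal J}\psi''(y_C)-\delta^{-2}j(j-1)+O(\gamma). \tag{8}
$$
If $j\ne1$, then (6) bounds the right side of (8) by $O(\gamma)$, whereas (7) gives $\partial_v\varphi\,\partial_w\varphi\ge1-O(\gamma)$. If $\mathcal J=\{C\}$, let $A=1+\psi'(y_C)\ge1$. The right side of (8) is then at most $(1-\delta)A^2+O(\gamma)$, whereas $\partial_v\varphi\,\partial_w\varphi\ge(1-O(\gamma))A^2$. The claim follows in both cases once $\gamma$ is small enough.

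Now define $f(S)=\min\{F(\mathbf 1_S),1-e^{-L}\}$ for $|S|\le(L+2)k$, and $f(S)=1-e^{-L}$ for larger sets. It suffices to check monotonicity and submodularity on the quadruples $S,\ S+v,\ S+w,\ S+v+w$. If $|S|<(L+1)k$, all four sets lie in the domain of $F$. Both properties then follow from the claim, as truncation from above preserves monotone submodularity. If $|S|\ge(L+1)k$, all four values equal $1-e^{-L}$, because $\varphi\ge s-O(\gamma)$.

At $x=\mathbf 1_C$, every other codeword has $y_{C'}\le\gamma<\delta$. Thus $\varphi=1+\psi(1)$, and the first property follows from (6) and $e^{-L}\le\delta$. For a set as in the second property, all the bonuses vanish, and so $\varphi\le s\le1$. ∎

By Lemma 11, an algorithm that beats $1-1/e$ must often have a large overlap with some codeword. For a fixed codeword, this is possible only if a random ground set contains unusually many of its elements. The overlap must therefore depend strongly on the presence of individual elements. The following proof sums this dependence over all codewords.

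**Theorem 12.** *For every $\varepsilon>0$, every sufficiently large $k$ and every $(1-1/e+\varepsilon)$-approximation algorithm $\mathcal A$, there is an instance with $O(k)$ elements on which the average sensitivity of $\mathcal A$, and hence its sensitivity, is $\Omega(k)$.*

*Proof.* Consider the restrictions of the function of Lemma 11 to sets $\mathcal N\subseteq\mathcal U$. Define
$$
w_C(S)=\max\{0,|S\cap C|-\delta k\},\qquad W_C(\mathcal N)=\mathbb E\,w_C(\mathcal A(\mathcal N)).
$$
By Observation 10, a set $S$ of size at most $k$ has $w_C(S)>0$ for fewer than $\ell$ codewords. Hence $\sum_C|w_C(S)-w_C(S')|\le2\ell|S\triangle S'|$ for any two such sets, which implies
$$
\sum_C|W_C(\mathcal N)-W_C(\mathcal N-u)|\le2\ell\cdot d_{\mathrm{EM}}\big(\mathcal A(\mathcal N),\mathcal A(\mathcal N-u)\big). \tag{9}
$$

If $\mathcal N$ contains a codeword, then
$$
\mathbb Ef(\mathcal A(\mathcal N))\ge(1-1/e+5\delta)(1-4\delta)\ge1-1/e+\delta .
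$$
Since $f\le1$, the value of the output exceeds $1-1/e$ with probability at least $\delta$. In that event, the output has $w_C\ge\delta k$ for some $C$. Thus $\sum_CW_C(\mathcal N)\ge\delta^2k$.

Now let $\mathcal N$ contain each element of $\mathcal U$ independently with probability $p$. With probability at least $1/2$ its size is at least $p\Lambda k/2$, and then it contains a codeword. Therefore,
$$
\sum_C\mathbb E\,W_C(\mathcal N)\ge\delta^2k/2 .
$$
Furthermore, $W_C(\mathcal N)>0$ is possible only when $|\mathcal N\cap C|>\delta k=2pk$. For every codeword $C$, this gives
$$
\begin{aligned}
pk\cdot\mathbb E\,W_C(\mathcal N)&\le\mathbb E\big[W_C(\mathcal N)\,(|\mathcal N\cap C|-pk)\big]
=\sum_{u\in C}\mathbb E\big[W_C(\mathcal N)\,(\mathbf 1[u\in\mathcal N]-p)\big]\\
&=(1-p)\,\mathbb E\sum_{u\in C\cap\mathcal N}\big(W_C(\mathcal N)-W_C(\mathcal N-u)\big).
\end{aligned}
$$
The last equality holds because the term of $u$ equals $p(1-p)\,\mathbb E[W_C(\mathcal N+u)-W_C(\mathcal N-u)]$ on both sides. Summing over $C$ and using (9), we get
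$$
\mathbb E\sum_{u\in\mathcal N}d_{\mathrm{EM}}\big(\mathcal A(\mathcal N),\mathcal A(\mathcal N-u)\big)\ge\frac{p\delta^2k^2}{4\ell}.
$$
Some $\mathcal N$ attains this bound. As $|\mathcal N|\le\Lambda k$, the average sensitivity on it is at least $p\delta^2k/(4\ell\Lambda)$. ∎

## 5 Polynomial Time Algorithm with Subpolynomial Sensitivity

In this section we assume that every singleton value is either $0$ or in $[1,W]$. The algorithm does not need to know $W$. Value queries, arithmetic operations and draws from standard distributions have unit cost. For $\varepsilon<1/2$, set
$$
\delta=\varepsilon/5,\qquad K=\lceil\sqrt{\ln k}\rceil,\qquad L=\lceil20K/\delta^2\rceil .
$$
Since $k$ is large, $K\ge2$ and $2e^{-K}\le\delta^2/2$.

We use random multisets $P$ that contain, independently for each $v$, a Poisson number of copies of $v$ with mean $x_v$. For a multiset, $P+v$ and $P-v$ add and remove one copy, sums count multiplicities, and set functions ignore them. We need two standard identities (see [12]), valid for bounded functions $\psi$:
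$$
\mathbb E\sum_{v\in P}\psi(v,P-v)=\sum_vx_v\,\mathbb E\,\psi(v,P), \tag{10}
$$
$$
\frac{\partial}{\partial x_v}\mathbb E\,\psi(P)=\mathbb E\big[\psi(P+v)-\psi(P)\big]. \tag{11}
$$

The main component is Algorithm 2, which collects elements whose marginal value is at least a given threshold $\tau$. Each element has a sampling rate, which starts at $1/n$ or below. The rate grows by a factor $K$ if the element is still useful on top of the current sample, and it is halved otherwise. We explain later how to choose $\tau$.

> **Algorithm 2: Threshold Sampling $(\tau)$**
>
> 1. Let $g=f_{2\tau}$, $t_0=-\lceil\log_K\hat n\rceil$ and $X=\varnothing$. Let $p_v=K^{t_0}$ for all $v\in\mathcal N$.
> 2. For $t=t_0,\dots,3L$:
>    * Draw $s\in[1,2]$ and $\sigma\in[\tau,(1+\delta)\tau]$ uniformly and independently.
>    * Draw a Poisson multiset $P$ with means $sp_v$.
>    * Let $A=\{v\in\mathcal N:g(v\mid X\cup P)\ge\sigma\}$ and $B=\{v\in P:g(v\mid X\cup(P-v))\ge\sigma\}$.
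>    * Add $B$ to $X$. Multiply $p_v$ by $K$ for $v\in A$, and by $1/2$ for $v\notin A$.
> 3. Return $X$.

We write $X^t,p^t$ for the state at the start of round $t$, and $P^t,A^t$ for the objects computed in that round. Note that $p_v^t\le K^t$.

**Observation 13.** *Every subset $S$ of the output of Algorithm 2 satisfies $f(S)\ge\tau|S|$.*

*Proof.* Each added element has marginal value at least $\tau$ under $g$ with respect to all other elements added in its round or earlier. Ordering $S$ by rounds and using submodularity gives $f(S)\ge g(S)\ge\tau|S|$. ∎

Thus, a large output is valuable. The next lemma deals with a small output. Intuitively, an optimal element can be held back by the sample only when the sample has value, and the total value of all samples is $O(K)\cdot\mathrm{OPT}$, regardless of the number of rounds.

**Lemma 14.** *With probability at least $1-\delta$, the output $X$ of Algorithm 2 satisfies $|X|>k$ or $f(X)\ge(1-\delta)\mathrm{OPT}-(1+\delta)\tau k$.*

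*Proof.* Let $I_t$ be the indicator of $|X^t|\le k$, and define
$$
\Phi_t=\mathbb E\Big[I_t\sum_vp_v^tf(v\mid X^t)\Big].
$$
We first show that $\sum_t\Phi_t\le5K\cdot\mathrm{OPT}$. We have $\Phi_{t_0}\le\mathrm{OPT}$, and the update rule gives
$$
\Phi_{t+1}\le\frac12\Phi_t+K\cdot\mathbb E\Big[I_{t+1}\sum_{v\in A^t}p_v^tf(v\mid X^{t+1})\Big]. \tag{12}
$$
Condition on $X^t,p^t,s,\sigma$, and view $A$ and $B$ as functions of $P$. Apply (10) to
$$
\psi(v,P)=\mathbf 1[v\in A(P)]\cdot\mathbf 1\big[|X^t\cup B(P)|\le k\big]\cdot f(v\mid X^t\cup B(P)).
$$
For $v\in P$, the condition $v\in A(P-v)$ is equivalent to $v\in B(P)$, and it forces $v$ to have a single copy in $P$. Also, $B(P)-v\subseteq B(P-v)$ by submodularity. Writing $B=B(P)$, we get
$$
\begin{aligned}
\sum_{v\in P}\psi(v,P-v)&\le\mathbf 1\big[|X^t\cup B|\le k+1\big]\sum_{v\in B}f\big(v\mid X^t\cup(B-v)\big)\\
&\le\mathbf 1\big[|X^{t+1}|\le k+1\big]\cdot\big(f(X^{t+1})-f(X^t)\big).
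\end{aligned}
$$
Since $s\ge1$, the expectation of the last expression bounds the expectation in (12). Summed over $t$, this expression telescopes to the value of a set of size at most $k+1$, which is at most $2\,\mathrm{OPT}$. Summing (12) therefore gives $\sum_t\Phi_t\le(2+4K)\mathrm{OPT}\le5K\cdot\mathrm{OPT}$.

Next, say that $v$ *fails* in round $t$ if $v\notin A^t$. In that case, Lemma 2 gives $f(v\mid X^t\cup P^t)\le(1+\delta)\tau$. Call $v$ *exceptional* if it fails in fewer than $L$ rounds. An exceptional element belongs to $A^t$ in some round $t\in\{2L+1,\dots,3L\}$. In that round it is absent from $P^t$, although its rate is at least $K^t(2K)^{-L}\ge K^{t-2L}$. Hence, each element is exceptional with probability at most $\sum_{i\ge1}e^{-K^i}\le2e^{-K}$.

Write $O=\{o_1,o_2,\dots\}$ and $c_j(Y)=f(o_j\mid Y\cup\{o_1,\dots,o_{j-1}\})$, so that $\sum_jc_j(Y)=f(O\mid Y)$. If $o_j$ is not exceptional, averaging over $L$ of its failures gives
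$$
c_j(X)\le(1+\delta)\tau+\frac1L\sum_t\big(c_j(X)-c_j(X\cup P^t)\big),
$$
where all summands are non-negative. If $o_j$ is exceptional, we use $c_j(X)\le c_j(\varnothing)$. Observe also that
$$
\sum_j\big(c_j(X)-c_j(X\cup P^t)\big)\le f(P^t\mid X)\le\sum_{v\in P^t}f(v\mid X^t).
$$
Consequently, whenever $|X|\le k$, we have $\mathrm{OPT}-f(X)\le f(O\mid X)\le(1+\delta)\tau k+Z$, where
$$
Z=\frac1L\sum_tI_t\sum_{v\in P^t}f(v\mid X^t)+\sum_{j:\ o_j\text{ exceptional}}c_j(\varnothing).
$$
Since $s\le2$, we get $\mathbb EZ\le(10K/L+2e^{-K})\mathrm{OPT}\le\delta^2\mathrm{OPT}$. Markov's inequality completes the proof. ∎

We now turn to the sensitivity of Algorithm 2. Define the distance between two states $(X,p)$ and $(\tilde X,\tilde p)$ as $|X\triangle\tilde X|+\|p-\tilde p\|_1$. We couple the rounds started from all states as follows. They share $s$, $\sigma$ and, for each element $v$, a unit-rate Poisson process on $[0,\infty)$. The multiplicity of $v$ is the number of points of this process in $[0,sp_v]$.

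**Lemma 15.** *One round multiplies the distance between two states by at most $10K/\delta$ in expectation.*

*Proof.* By the triangle inequality, it suffices to consider states that differ in one element of $X$ or in one coordinate of $p$.

Suppose first that $\tilde X=X+u$ and $\tilde p=p$. Then $\tilde A\subseteq A$ and $\tilde B\subseteq B$, so the new distance is at most
$$
Y=1+|B\setminus\tilde B|+K\sum_{v\in A\setminus\tilde A}p_v .
$$
Let $Z=X\cup P$. Given $P$, the probability over $\sigma$ that $v\in A\setminus\tilde A$ is at most
$$
\frac{g(v\mid Z)-g(v\mid Z+u)}{\delta\tau}=\frac{g(u\mid Z)-g(u\mid Z+v)}{\delta\tau}.
$$
Let $\eta(s)\in[0,2\tau]$ be the expectation of $g(u\mid Z)$ given $s$. By (11),
$$
-\eta'(s)=\sum_vp_v\,\mathbb E\big[g(u\mid Z)-g(u\mid Z+v)\ \big|\ s\big].
$$
Averaging over $s$, we obtain
$$
\mathbb E\sum_{v\in A\setminus\tilde A}p_v\le\frac{\eta(1)-\eta(2)}{\delta\tau}\le\frac2\delta .
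$$
By (10) and $s\le2$, this also gives $\mathbb E|B\setminus\tilde B|\le4/\delta$. Thus $\mathbb EY\le1+4K/\delta$, as required.

Suppose now that $\tilde X=X$ and that $\tilde p$ is obtained by increasing $p_u$ by $x$. Given $s$ and $\sigma$, the second sample contains extra copies of $u$ with probability at most $2x$, independently of $P$. Without extra copies, the sets $A$ and $B$ are unchanged, and the new distance is at most $Kx$. With extra copies, $\tilde A$ is the same as in the first case, and so is $\tilde B$ except possibly for $u$. The new distance is then at most $Kx+Y$. Its expectation is therefore at most $Kx+2x(1+4K/\delta)\le10Kx/\delta$. ∎

A perturbation may grow by a factor $10K/\delta$ per round, but the chance that a given element caused it shrinks by a factor $K$ for each round that we go back in time. This yields the following bound. Let $C=10/\delta$ and
$$
\Gamma=4K^{3L+1}C^{\lceil\log_Kk\rceil}=k^{O(1/\log\log k)} .
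$$

**Corollary 16.** *The outputs $X$ and $X'$ of Algorithm 2 on $\mathcal N$ and $\mathcal N-u$ can be coupled so that $\mathbb E\min\{k,|X\triangle X'|\}\le\Gamma$.*

*Proof.* The execution on $\mathcal N-u$ is an execution on $\mathcal N$ with $p_u=0$. Until $u$ is first sampled, the two states differ only in this coordinate. In particular, $X=X'$ if $u$ is never sampled.

Consider the event that $u$ is first sampled in round $t=3L+1-j$, where $j\ge1$. Its probability is at most $2K^t$. Moreover, if $u$ was not sampled before round $t$, then the distance at the start of this round is at most $K^t$, and Lemma 15 bounds the expected final distance by $K^t(CK)^j$. Hence, this event contributes at most
$$
K^{3L+1}\min\{2kK^{-j},\,C^j\}
$$
to the expectation. We use the second term for $j\le\lceil\log_Kk\rceil$ and the first term for larger $j$. The two geometric sums total at most $\Gamma$. ∎

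It remains to choose the threshold. We cannot simply try all thresholds and return the best solution, because one valuable element could decide the winner. Instead, we base the choice only on the sizes of the outputs.

For $j\ge0$, let $\tau_j=\delta(1+\delta)^j/k$. A *trial at level $j$* runs Algorithm 2 with threshold $\tau_j$ and draws a cutoff uniformly from $[(1-\delta)k,k]$. The trial is *large* if the size of the output $X$ exceeds the cutoff, and *small* otherwise. Its *solution* consists of the first $\min\{k,|X|\}$ elements of $X$ in a uniformly random order of the ground set.

A *probe* of a level consists of independent trials at that level. The $i$-th probe made by the algorithm uses $i\lceil\delta^{-3}\rceil$ trials. It declares the level large if at least half of them are large, and small otherwise.

> **Algorithm 3: Choosing the Threshold**
>
> 1. Probe level $0$. If it is declared small, return the solution of a uniformly random small trial of this probe.
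> 2. Probe the levels $1,2,4,\dots$ until one is declared small.
> 3. By bisection, find a level $j$ declared large such that level $j+1$ is declared small.
> 4. Pick a uniformly random large trial at level $j$ and a uniformly random small trial at level $j+1$. Return the solution of each with probability $1/2$.

The bisection needs no monotonicity: it only maintains a lower endpoint declared large and an upper endpoint declared small.

**Theorem 17.** *For every $\varepsilon>0$ there is a polynomial time $(1/2-\varepsilon)$-approximation algorithm for monotone submodular maximization under a cardinality constraint whose sensitivity is $k^{O(1/\log\log k)}(\log\log4W)^2$ on instances whose non-zero singleton values lie in $[1,W]$.*

*Proof.* If $\tau_j>W$, every trial at level $j$ outputs the empty set. Hence, Algorithm 3 makes $O(\log\log(kW))$ probes, and its number of trials is at most some $M=O((\log\log(kW))^2)$. Each trial evaluates the capped function $O(n(\log n+L))$ times, so the running time is polynomial.

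For the approximation ratio, we may assume that $\mathrm{OPT}>0$, and thus $\mathrm{OPT}\ge1$. Call a trial *bad* if its output violates the conclusion of Lemma 14. By Hoeffding's inequality, more than a $2\delta$ fraction of the trials of the $i$-th probe are bad with probability at most $e^{-2i/\delta}$. These probabilities sum to at most $\delta$. If none of these events occurs, the small trial picked by the algorithm is bad with probability at most $4\delta$. Altogether, it is not bad with probability at least $1-5\delta$.

Suppose that it is not bad. If the algorithm stops in its first line, the output has value at least $(1-\delta)\mathrm{OPT}-(1+\delta)\delta\ge(1-3\delta)\mathrm{OPT}$. Otherwise, let $S_1$ and $S_2$ be the solutions of the large and the small trial, respectively. Observation 13 and Lemma 14 give
$$
f(S_1)\ge(1-\delta)k\tau_j,\qquad f(S_2)\ge(1-\delta)\mathrm{OPT}-(1+\delta)^2k\tau_j .
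$$
Eliminating $\tau_j$, we get
$$
f(S_1)+f(S_2)\ge\Big(\frac{1-\delta}{1+\delta}\Big)^2\mathrm{OPT}\ge(1-4\delta)\mathrm{OPT}.
$$
The expected value of the output is therefore at least $\frac12(1-9\delta)\mathrm{OPT}\ge(1/2-\varepsilon)\mathrm{OPT}$.

For the sensitivity, run the algorithm on $\mathcal N$ and $\mathcal N-u$. As long as all trials have received the same labels (large or small), the next trials of the two executions are at the same level. We couple them by Corollary 16, with a common cutoff and a common order. Their labels differ with probability at most
$$
\mathbb E\min\{1,|X\triangle X'|/(\delta k)\}\le\Gamma/(\delta k).
$$
Their solutions differ in at most $2\min\{k,|X\triangle X'|\}$ elements, which is at most $2\Gamma$ in expectation.

If some labels differ, we bound the distance between the outputs by $2k$. Otherwise, the two executions can return the solutions of corresponding trials, and we bound the distance by the sum over all coupled trials. The expected distance is thus at most $2M\Gamma/\delta+2M\Gamma$, which is the claimed bound. ∎

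## 6 Conclusion

We have shown that $1-1/e$ is the approximation threshold for monotone submodular maximization with sublinear sensitivity, provided that $\log n=k^{o(1)}$. Thus, stability alone imposes the same limit as polynomial query complexity does in the classical setting. We have also shown that the ratio $1/2-\varepsilon$ can be obtained efficiently with sensitivity subpolynomial in $k$. It remains open to determine the best ratio for efficient algorithms with sublinear sensitivity, and to decide whether the polynomial dependence on $k$ and the factor $\log n$ in Theorem 8 are necessary.

## References

[1] A. Badanidiyuru, B. Mirzasoleiman, A. Karbasi and A. Krause. Streaming submodular maximization: Massive data summarization on the fly. *KDD*, 2014.

[2] M.-F. Balcan and N. J. A. Harvey. Learning submodular functions. *STOC*, 2011.

[3] R. Bar-Yehuda, K. Censor-Hillel, M. Ghaffari and G. Schwartzman. Distributed approximation of maximum independent set and maximum matching. *PODC*, 2017. arXiv:1708.00276.

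[4] G. Calinescu, C. Chekuri, M. Pál and J. Vondrák. Maximizing a submodular set function subject to a matroid constraint. *IPCO*, 2007.

[5] P. Dütting, F. Fusco, S. Lattanzi, A. Norouzi-Fard, O. Svensson and M. Zadimoghaddam. The cost of consistency: Submodular maximization with constant recourse. arXiv:2412.02492, 2024.

[6] P. Dütting, F. Fusco, S. Lattanzi, A. Norouzi-Fard, O. Svensson and M. Zadimoghaddam. A general framework for dynamic consistent submodular maximization. arXiv:2606.04946, 2026.

[7] J. Edmonds. Submodular functions, matroids, and certain polyhedra. In *Combinatorial Structures and Their Applications*, 1970.

[8] N. Fleming, M. Hopkins and Y. Yoshida. Sensitivity and locality lower bounds via low-soundness label cover. arXiv:2604.02582, 2026.

[9] N. Fleming and Y. Yoshida. Sensitivity lower bounds for approximation algorithms. arXiv:2411.02744, 2024.

[10] S. Fu, Q. Zhang and D. Tao. A sharp barrier of consistent submodular maximization: Any improvement over $2-\sqrt2$ entails exponential queries or linear recourse. arXiv:2609.09986, 2026.

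[11] M. Ghaffari. An improved distributed algorithm for maximal independent set. *SODA*, 2016. arXiv:1506.05093.

[12] G. Last and M. Penrose. *Lectures on the Poisson Process*. Cambridge University Press, 2017.

[13] Q. C. Liu, G. Velegkas, Y. Yoshida and F. Zhou. Pointwise Lipschitz continuous graph algorithms. Preprint, 2024.

[14] L. Lovász. Submodular functions and convexity. In *Mathematical Programming: The State of the Art*, 1983.

[15] C. McMeel and Y. Yoshida. Sensitivity analysis of submodular function maximization. arXiv:2010.04281, 2020.

[16] G. L. Nemhauser and L. A. Wolsey. Best algorithms for approximating the maximum of a submodular set function. *Mathematics of Operations Research*, 3, 1978.

[17] G. L. Nemhauser, L. A. Wolsey and M. L. Fisher. An analysis of approximations for maximizing submodular set functions—I. *Mathematical Programming*, 14, 1978.

[18] A. Schrijver. A combinatorial algorithm minimizing submodular functions in strongly polynomial time. *Journal of Combinatorial Theory, Series B*, 80, 2000.

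[19] N. Varma and Y. Yoshida. Average sensitivity of graph algorithms. *SODA*, 2021.

[20] J. Vondrák. Symmetry and approximability of submodular maximization problems. *SIAM Journal on Computing*, 42, 2013.

[21] Y. Yoshida and Z. Zhang. Sensitivity lower bounds via locally testable codes. arXiv:2606.31657, 2026.

[22] Y. Yoshida and S. Zhou. Sensitivity analysis of the maximum matching problem. *ITCS*, 2021.
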